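\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CalA}{\mathcal{A}(\Omega,T)}
\newcommand{\CalN}{\mathcal{N}(\Omega,T,\mu)}
\newcommand{\Oomega}{(\Omega,T)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Shubin's trace formula for Delone systems]{A short proof of Shubin's
trace formula for Delone dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Shubin trace formula of Lenz and Stollmann for
operators on Delone sets. It rests on a single upper bound for the trace of a
function of a restricted operator. The same bound yields the almost sure form
of the formula on the whole von Neumann algebra of random operators.
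\end{abstract}

\maketitle

\section*{Introduction}

This note is concerned with the integrated density of states of aperiodic
solids. The atoms of such a solid form a Delone set $\omega$, and a tight
binding Hamiltonian is a selfadjoint operator $A_\omega$ on $\ell^2(\omega)$.
One restricts $A_\omega$ to a large region $Q$ and counts eigenvalues per unit
volume. Shubin's trace formula identifies the limit through the canonical
trace $\tau$ on the algebra of observables:
$$
\frac{1}{|Q|}\tr\varphi(A_\omega|_Q)\longrightarrow\tau(\varphi(A)).
$$
Lenz and Stollmann \cite[Theorem 4.7]{LS} proved this for uniquely ergodic
Delone dynamical systems. Their result covers every $\omega$, every van Hove
sequence, every continuous $\varphi$ and every selfadjoint norm limit $A$ of
finite range operators. Our aim is a simpler proof in the same generality.

The proofs known to us have two parts. One computes the trace per unit volume
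of $\varphi(A_\omega)$. The other shows that restricting to $Q$ and applying
$\varphi$ can be interchanged up to an error $o(|Q|)$, first for a special
class of functions and then by approximation. Each part has its own boundary
estimate. We shall instead bound $\tr\varphi(A_\omega|_Q)$ from above by the
trace of one explicit operator, and write that trace as an integral over
$\RR^d$. Away from the boundary of $Q$, the integrand is dominated by a function
to which the ergodic theorem applies. The lower bound then costs nothing, since
$\varphi$ can be replaced by $-\varphi$.

Section 1 fixes the setting. The upper bound is proved in Section 2. In
Section 3 we deduce the trace formula and its almost sure counterpart, and
compare the argument with earlier ones.

Two remarks on sources are in order. First, the devices we combine are
classical. The quadratic bound \eqref{kor} is Korovkin's \cite{Ko}, and
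Lemma \ref{eigen} is a variant of inequalities of Berezin \cite{Ber} and of
Laptev and Safarov \cite{LaSa}. Smearing out the points of $\omega$ with a bump
function is taken from \cite{LS}, where credit is given to Hof \cite{Hof}. Our
contribution is the way these are combined in Proposition \ref{bound}.
Secondly, we take from \cite{LS} its definitions but none of its results on
traces. In particular, noncommutative integration theory is not used.

\section{Delone dynamical systems and random operators}

In this section we introduce the operators and their trace, and state the
ergodic theorems we need.

\medskip

Let $0<r,R<\infty$. A set $\omega\subset\RR^d$ is an \emph{$(r,R)$-set} if
distinct points of $\omega$ have distance at least $2r$ and every closed ball of
radius $R$ meets $\omega$. We write $U_s(t)$ for the open ball of radius $s$
about $t$. Thus $U_r(t)$ contains at most one point of $\omega$.

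The closed subsets of $\RR^d$ form a compact metrizable space in the
\emph{natural topology}, and translations act continuously on it; see
\cite{LS0}. Convergence $\omega_n\to\omega$ means the following: for every ball
and every $\delta>0$, if $n$ is large, then each point of either set in that
ball is within $\delta$ of the other set. An \emph{$(r,R)$-system} $\Oomega$ is
a closed, translation invariant collection $\Omega$ of $(r,R)$-sets, together
with the action $T_t\omega=\omega+t$. Throughout, $\Oomega$ is such a system and
$\mu$ is an invariant Borel probability measure on $\Omega$.

\begin{definition}
(a) A \emph{random operator} is a family $B=(B_\omega)_{\omega\in\Omega}$ of
operators on the spaces $\ell^2(\omega)$, with
$\|B\|:=\sup_\omega\|B_\omega\|<\infty$, whose kernel
$B_\omega(p,q):=\langle\delta_p,B_\omega\delta_q\rangle$ is a Borel function on
$\{(p,\omega,q):p,q\in\omega\}$ and is \emph{covariant}:
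$$
B_{\omega+t}(p+t,q+t)=B_\omega(p,q)\qquad(t\in\RR^d).
$$

(b) It is of \emph{finite range} if its kernel is continuous and, for some
$R_B>0$, vanishes whenever $|p-q|\ge R_B$. The norm closure of the set of finite
range operators is denoted by $\CalA$.
\end{definition}

With the fibrewise operations, the random operators form a unital
$C^*$-algebra and $\CalA$ is a unital $C^*$-subalgebra. So, for selfadjoint $A$
and $\varphi\in C(\RR)$, the family $\varphi(A)=(\varphi(A_\omega))_\omega$ is a
random operator, and it lies in $\CalA$ if $A$ does. Identifying random
operators that agree $\mu$-almost everywhere gives the algebra $\CalN$ of
\cite{LS}. (The weak measurability required there implies ours: test against
indicator functions of cubes of diameter less than $2r$.)

Fix a continuous $u\ge0$ on $\RR^d$ with compact support in $U_r(0)$ and
$\int u\,dt=1$, and let $m:=\max u$. For a random operator $B$ put
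$$
F_B(\omega):=\sum_{p\in\omega}u(p)B_\omega(p,p),\qquad
\tau(B):=\int_\Omega F_B\,d\mu .
$$
The sum has at most one nonzero term, so $|F_B|\le m\|B\|$. The functional
$\tau$ is the canonical trace of \cite{LS}, where more general $u$ are allowed.
Indeed, for $B\ge0$,
$$
S\mapsto\int_\Omega\sum_{p\in\omega\cap S}B_\omega(p,p)\,d\mu(\omega)
$$
is a locally finite, translation invariant measure on $\RR^d$, hence a multiple
of Lebesgue measure. Thus every $u\ge0$ of integral one gives the same $\tau$.

For a random operator $A$ and $s>0$ we also need the \emph{tail}
$$
E_s(\omega):=\sum_{p\in\omega}u(p)\sum_{q\in\omega,\ |q|\ge s}
|A_\omega(q,p)|^2 .
$$
This is a Borel function with $0\le E_s\le m\|A\|^2$. Since
$A_\omega\delta_p\in\ell^2(\omega)$, it tends to zero pointwise as $s\to\infty$.

\begin{lemma}\label{cont}
If $A\in\CalA$, then $F_A$ is continuous and $\|E_s\|_\infty\to0$ as
$s\to\infty$.
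\end{lemma}

\begin{proof}
Let $K$ be of finite range and let $\omega_n\to\omega$. If
$\omega\cap U_r(0)=\{p\}$, then eventually $\omega_n\cap U_r(0)=\{p_n\}$ with
$p_n\to p$. If $\omega$ misses $U_r(0)$, then eventually $\omega_n$ misses the
support of $u$. In both cases $F_K(\omega_n)\to F_K(\omega)$, so $F_K$ is
continuous. Moreover,
$$
|F_A-F_K|\le m\|A-K\|,\qquad E_s\le m\|A-K\|^2\quad\text{for } s\ge R_K+r,
$$
the latter because the entries of $K_\omega$ vanish at all pairs $(q,p)$
contributing to $E_s$. As $\|A-K\|$ can be made arbitrarily small, both claims
follow.
\end{proof}

For $Q\subset\RR^d$ let $\partial_sQ$ be the set of points at distance less
than $s$ from the boundary of $Q$. If $t\notin\partial_sQ$, then the connected
set $U_s(t)$ is either contained in $Q$ or disjoint from $Q$. A \emph{van Hove
sequence} is a sequence $(Q_n)$ of bounded measurable sets of positive volume
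with $|\partial_sQ_n|/|Q_n|\to0$ for all $s>0$. For such sequences, the relation
\begin{equation}\label{erg}
\lim_{n\to\infty}\frac1{|Q_n|}\int_{Q_n}F(\omega-t)\,dt=\int_\Omega F\,d\mu
\end{equation}
holds in the following two standard situations.

\begin{itemize}
\item[(E1)] If $\Oomega$ is uniquely ergodic and $F$ is continuous, then
\eqref{erg} holds uniformly in $\omega$.
\item[(E2)] Let $\mu$ be ergodic. Let the $Q_n$ be compact and increasing, with
$0\in Q_1$, $\bigcup_n Q_n=\RR^d$ and $\sup_n|Q_n-Q_n|/|Q_n|<\infty$. If $F$ is
bounded and Borel, then \eqref{erg} holds for $\mu$-almost every $\omega$.
\end{itemize}

To see (E1), take any sequence $(\omega_n)$ in $\Omega$. Since
$Q_n\triangle(Q_n+x)\subset\partial_sQ_n$ for $s>|x|$, every weak limit point of
the measures $|Q_n|^{-1}\int_{Q_n}\delta_{\omega_n-t}\,dt$ is invariant, and
hence equal to $\mu$. Statement (E2) is Tempelman's form of Birkhoff's theorem
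and is contained in \cite[Theorem 1.2]{Li}. It is needed only for
Theorem \ref{ae}.

\section{An upper bound for restricted operators}

This section contains the main estimate. Ergodicity plays no part in it.

\medskip

Fix a selfadjoint random operator $A$, a real valued $\varphi\in C(\RR)$ and
$\varepsilon>0$. Let $I:=[-\|A\|,\|A\|]$. There is a constant $c\ge0$ with
\begin{equation}\label{kor}
\varphi(x)\le\varphi(y)+\varepsilon+c\,(x-y)^2\qquad(x,y\in I).
\end{equation}
In fact, choose $\delta>0$ such that $|\varphi(x)-\varphi(y)|\le\varepsilon$
whenever $x,y\in I$ and $|x-y|\le\delta$, and take
$c=2\delta^{-2}\max_I|\varphi|$.

Let $\omega\in\Omega$ and let $Q\subset\RR^d$ be bounded and measurable. Denote
by $P$ the orthogonal projection of $\ell^2(\omega)$ onto the finite dimensional
space $\ell^2(\omega\cap Q)$. The \emph{restriction} $A_\omega|_Q$ is the
operator $PA_\omega$ acting on that space. Its eigenvalues lie in $I$.

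\begin{lemma}\label{eigen}
Let $Y:=\varphi(A_\omega)+\varepsilon+c\,A_\omega(1-P)A_\omega$. Then
$\tr\varphi(A_\omega|_Q)\le\tr(PYP)$.
\end{lemma}

\begin{proof}
Let $e$ be a unit eigenvector of $A_\omega|_Q$ with eigenvalue $\lambda$. Then
$(A_\omega-\lambda)e=(1-P)A_\omega e$. By \eqref{kor} and the spectral theorem,
$\varphi(\lambda)\le\varphi(A_\omega)+\varepsilon+c(A_\omega-\lambda)^2$ as
operators. Hence
$$
\varphi(\lambda)\le\langle e,\varphi(A_\omega)e\rangle+\varepsilon
+c\,\|(1-P)A_\omega e\|^2=\langle e,Ye\rangle .
$$
Now sum over an orthonormal basis of eigenvectors of $A_\omega|_Q$.
\end{proof}

We next compute the trace on the right in the position basis.

\begin{prop}\label{bound}
Let $L:=m(\max_I|\varphi|+\varepsilon+c\|A\|^2)$. For $s\ge r$ put
$G_s:=F_{\varphi(A)}+m\varepsilon+cE_s$. Then, for all $\omega\in\Omega$ and all
bounded measurable $Q$,
\begin{equation}\label{key}
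\tr\varphi(A_\omega|_Q)\le\int_QG_s(\omega-t)\,dt+2L\,|\partial_sQ| .
\end{equation}
\end{prop}

\begin{proof}
Since $\int u(p-t)\,dt=1$ for every $p$, we have
$$
\tr(PYP)=\int_{\RR^d}g(t)\,dt,\qquad
g(t):=\sum_{p\in\omega\cap Q}u(p-t)\,Y(p,p),
$$
where
$$
Y(p,p)=\varphi(A_\omega)(p,p)+\varepsilon
+c\sum_{q\in\omega\setminus Q}|A_\omega(q,p)|^2 .
$$
At most one $p$ contributes to $g(t)$, and it lies in $U_r(t)$. There are three
cases.

If $U_s(t)$ is disjoint from $Q$, then $g(t)=0$.

If $U_s(t)\subset Q$, then the condition $p\in Q$ is automatic, and every
$q\notin Q$ satisfies $|q-t|\ge s$. Covariance now gives
$g(t)\le G_s(\omega-t)$.

Otherwise $t\in\partial_sQ$, and we merely use $|g|\le L$ and $|G_s|\le L$.

In all cases $g(t)\le\chi_Q(t)\,G_s(\omega-t)+2L\,\chi_{\partial_sQ}(t)$.
Integrate over $t$ and apply Lemma \ref{eigen}.
\end{proof}

\section{The trace formula and the integrated density of states}

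We now pass to the infinite volume limit. For a selfadjoint random operator $A$,
the eigenvalue counting measure $\rho[A_\omega,Q]$ and the density of states
$\rho_A$ are defined by
$$
\langle\rho[A_\omega,Q],\varphi\rangle:=\frac1{|Q|}\tr\varphi(A_\omega|_Q),
\qquad
\langle\rho_A,\varphi\rangle:=\tau(\varphi(A))\qquad(\varphi\in C(\RR)).
$$
Both are finite positive measures carried by $I=[-\|A\|,\|A\|]$. Here is the
theorem of Lenz and Stollmann, with convergence uniform in $\omega$.

\begin{theorem}\label{main}
Suppose that the $(r,R)$-system $\Oomega$ is uniquely ergodic, with invariant
probability measure $\mu$. Let $A\in\CalA$ be selfadjoint and let $(Q_n)$ be a
van Hove sequence. Then, for each $\varphi\in C(\RR)$,
$$
\lim_{n\to\infty}\frac1{|Q_n|}\tr\varphi(A_\omega|_{Q_n})=\tau(\varphi(A))
\qquad\text{uniformly in }\omega\in\Omega .
$$
In particular, $\rho[A_\omega,Q_n]\to\rho_A$ weakly for every $\omega\in\Omega$.
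\end{theorem}

\begin{proof}
By linearity we may take $\varphi$ real. Lemma \ref{cont}, applied to
$\varphi(A)\in\CalA$, shows that $F_{\varphi(A)}$ is continuous. Dividing
\eqref{key} by $|Q_n|$ and using (E1) and the van Hove property, we get
$$
\limsup_{n\to\infty}\,\sup_{\omega\in\Omega}\frac1{|Q_n|}
\tr\varphi(A_\omega|_{Q_n})\le\tau(\varphi(A))+m\varepsilon+c\,\|E_s\|_\infty .
$$
The constant $c$ does not depend on $s$, so by Lemma \ref{cont} the last term
disappears as $s\to\infty$. Then let $\varepsilon\to0$. The same bound for
$-\varphi$ is the matching lower bound.
\end{proof}

Formulas of this kind go back to Shubin \cite{Sh} for almost periodic
operators; see also \cite{AS,Be,PF}, and \cite{Hof,Ke} for tilings. A groupoid
framework for them is developed in \cite{LPV}. We compare the proof above with
the three closest arguments.

The proof in \cite{LS} first obtains the trace per unit volume by a boundary
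estimate. It then replaces $\varphi$ by a polynomial, replaces $A$ by a finite
range operator through a perturbation bound for polynomials, and compares the
kernels of $A_\omega^k|_Q$ and $(A_\omega|_Q)^k$. A second boundary estimate
counts the sites where they differ.

The abstract Szeg\H{o} theorems of Arveson \cite{Ar} and B\'edos \cite{Bed},
which follow work of Widom \cite{Wi}, also proceed through moments. To apply
them one must verify two hypotheses: convergence of the trace per unit volume,
and the F{\o}lner condition for the projections $P$.

Laptev and Safarov \cite{LaSa} avoid moments. For $\varphi$ with bounded second
derivative, their inequality bounds the difference between
$\tr(P\varphi(A_\omega)P)$ and $\tr\varphi(A_\omega|_Q)$ by
$\frac12\|\varphi''\|_\infty\|(1-P)A_\omega P\|_{\mathrm{HS}}^2$. The same
Hilbert--Schmidt norm is the error term in Lemma \ref{eigen}. Along this route
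the two hypotheses still have to be verified, and continuous functions have to
be approximated by smooth ones. Korovkin type theorems for compressions of
operators can be found in \cite{KNS}.

In our proof, \eqref{kor} handles every continuous $\varphi$ directly. Because
the error term stays inside the operator $Y$, the three cases in
Proposition \ref{bound} replace both boundary estimates. No kernels of powers
are compared, no points are counted, and neither hypothesis is established
separately. Finite range operators enter only through Lemma \ref{cont} and the
fact that $\CalA$ is a $C^*$-algebra.

\medskip

As Proposition \ref{bound} requires no continuity and no rate of decay of the
kernel, it also gives the almost sure formula on all of $\CalN$. For $A\in\CalA$
the next result is \cite[Theorem 4.8]{LS}.

\begin{theorem}\label{ae}
Let $\mu$ be ergodic, let $(Q_n)$ be a van Hove sequence as in {\rm(E2)}, and
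let $A$ be any selfadjoint random operator. Then, for $\mu$-almost every
$\omega$,
$$
\lim_{n\to\infty}\frac1{|Q_n|}\tr\varphi(A_\omega|_{Q_n})=\tau(\varphi(A))
\qquad\text{for all }\varphi\in C(\RR).
$$
\end{theorem}

\begin{proof}
Fix a real $\varphi$. Let $\varepsilon$ run through $1/k$, $k\in\NN$, and let
$s$ run through the integers $s\ge r$. Apply (E2) to the resulting countably
many functions $G_s$. By \eqref{key}, outside one null set and for all these
$\varepsilon$ and $s$,
$$
\limsup_{n\to\infty}\frac1{|Q_n|}\tr\varphi(A_\omega|_{Q_n})
\le\tau(\varphi(A))+m\varepsilon+c\int_\Omega E_s\,d\mu .
$$
The integral tends to zero as $s\to\infty$ by dominated convergence. Letting
$\varepsilon\to0$ and repeating the argument for $-\varphi$ proves almost sure
convergence for this $\varphi$.

Now discard the null sets belonging to a countable dense set of real functions
in $C(I)$ that contains the constant $1$. For every remaining $\omega$ the total
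masses of the measures $\rho[A_\omega,Q_n]$ converge, and so are bounded. The
convergence therefore extends to all of $C(I)$.
\end{proof}

In either theorem, weak convergence shows that the number of eigenvalues of
$A_\omega|_{Q_n}$ in $(-\infty,\lambda]$, divided by $|Q_n|$, tends to
$N_A(\lambda):=\rho_A((-\infty,\lambda])$ at each continuity point $\lambda$ of
$N_A$. Thus $N_A$ is the integrated density of states. Convergence that is
uniform in $\lambda$ is a different question, treated under stronger hypotheses
in \cite{LS2}.

Finally, finite local complexity, minimality and non-periodicity have not been
assumed. The proofs also apply without change to Delone sets coloured by a
finite alphabet, since $\omega$ enters only through its sites and the kernel of
$A_\omega$.

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, \emph{$C^*$-algebras and numerical linear algebra},
J. Funct. Anal. \textbf{122} (1994), 333--360.

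\bibitem{AS} J. Avron and B. Simon, \emph{Almost periodic Schr\"odinger
operators II. The integrated density of states}, Duke Math. J. \textbf{50}
(1983), 369--391.

\bibitem{Bed} E. B\'edos, \emph{On F{\o}lner nets, Szeg\H{o}'s theorem and other
eigenvalue distribution theorems}, Exposition. Math. \textbf{15} (1997),
193--228.

\bibitem{Be} J. Bellissard, \emph{$K$-theory of $C^*$-algebras in solid state
physics}, Lecture Notes in Phys. \textbf{257}, Springer, 1986, 99--156.

\bibitem{Ber} F. A. Berezin, \emph{Convex functions of operators}, Mat. Sb.
\textbf{88} (1972), 268--276.

\bibitem{Hof} A. Hof, \emph{A remark on Schr\"odinger operators on aperiodic
tilings}, J. Statist. Phys. \textbf{81} (1995), 851--855.

\bibitem{Ke} J. Kellendonk, \emph{Noncommutative geometry of tilings and gap
labelling}, Rev. Math. Phys. \textbf{7} (1995), 1133--1180.

\bibitem{Ko} P. P. Korovkin, \emph{On convergence of linear positive operators
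in the space of continuous functions}, Dokl. Akad. Nauk SSSR \textbf{90} (1953),
961--964.

\bibitem{KNS} K. Kumar, M. N. N. Namboodiri and S. Serra-Capizzano,
\emph{Korovkin results and Frobenius optimal approximants for infinite
dimensional bounded linear operators}, arXiv:1204.1696.

\bibitem{LaSa} A. Laptev and Yu. Safarov, \emph{Szeg\H{o} type limit theorems},
J. Funct. Anal. \textbf{138} (1996), 544--559.

\bibitem{LPV} D. Lenz, N. Peyerimhoff and I. Veseli\'c, \emph{Groupoids, von
Neumann algebras and the integrated density of states}, Math. Phys. Anal. Geom.
\textbf{10} (2007), 1--41.

\bibitem{LS0} D. Lenz and P. Stollmann, \emph{Delone dynamical systems and
associated random operators}, arXiv:math-ph/0202042.

\bibitem{LS} D. Lenz and P. Stollmann, \emph{Algebras of random operators
associated to Delone dynamical systems}, Math. Phys. Anal. Geom. \textbf{6}
(2003), 269--290; arXiv:math-ph/0210031.

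\bibitem{LS2} D. Lenz and P. Stollmann, \emph{An ergodic theorem for Delone
dynamical systems and existence of the integrated density of states}, J. Anal.
Math. \textbf{97} (2005), 1--24.

\bibitem{Li} E. Lindenstrauss, \emph{Pointwise theorems for amenable groups},
Invent. Math. \textbf{146} (2001), 259--295.

\bibitem{PF} L. Pastur and A. Figotin, \emph{Spectra of Random and
Almost-Periodic Operators}, Springer, 1992.

\bibitem{Sh} M. A. Shubin, \emph{The spectral theory and the index of elliptic
operators with almost periodic coefficients}, Russian Math. Surveys \textbf{34}
(1979), no.~2, 109--157.

\bibitem{Wi} H. Widom, \emph{Eigenvalue distribution theorems for certain
homogeneous spaces}, J. Funct. Anal. \textbf{32} (1979), 139--147.

\end{thebibliography}

\end{document}
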